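\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathrm H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}
\title{Long time behavior of the discrete Boltzmann equation\\ with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We study the discrete Boltzmann equation in every dimension $d\ge2$, with classical or Fermi--Dirac statistics, under a nonlinear form of the Shizuta--Kawashima condition. In the whole space, every global solution of finite relative entropy converges to the Maxwellian. No smallness, regularity or positive lower bound is assumed. Bounded solutions converge in $L^2\cap L^\infty$. If the initial perturbation is integrable, they converge at the rates of the heat kernel and are asymptotic to the linearized solution. For Fermi--Dirac statistics, global existence and boundedness are automatic. On the torus, a bounded solution converges exponentially unless it approaches vacuum or saturation on a fixed fraction of the volume, and this exception does occur. The proofs replace velocity averaging by the Loomis--Whitney inequality.

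\medskip
\noindent\textbf{Résumé.}
Nous étudions l'équation de Boltzmann discrète, classique ou de Fermi--Dirac, en dimension $d\ge2$, sous une version non linéaire de la condition de Shizuta--Kawashima. Dans l'espace entier, toute solution globale d'entropie relative finie converge vers la maxwellienne. Pour les solutions bornées issues d'une perturbation intégrable, nous obtenons les taux du noyau de la chaleur. Sur le tore, le vide et la saturation sont les seules obstructions à la convergence exponentielle des solutions bornées.

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tF_v+v\cdot\nabla_xF_v=Q_v(F),& v\in V,\ x\in\Omega,\ t>0,\\
F_{|t=0}=F_0,
\end{cases}
\end{equation}
where $d\ge2$, the set $V\subset\R^d$ is finite, and $\Omega$ is either $\R^d$ or the torus $\T_R^d=(\R/R\mathbb Z)^d$ with $R\ge1$. The unknown $F_v(t,x)$ is the density of particles with velocity $v$.

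A \emph{collision} $c=(v,w;v',w')$ exchanges the pairs $\{v,w\}$ and $\{v',w'\}$, where the four velocities are distinct. The order within a pair and the order of the two pairs are irrelevant. Given a set of collisions with rates $B_c>0$, the collision operator is
\begin{gather*}
Q(F)=-k(F)\sum_cB_c(X_c-Y_c)\gamma_c,\qquad
\gamma_c=\delta_v+\delta_w-\delta_{v'}-\delta_{w'}\in\R^V,\\
X_c=F_vF_w(1-\sigma F_{v'})(1-\sigma F_{w'}),\qquad
Y_c=F_{v'}F_{w'}(1-\sigma F_v)(1-\sigma F_w).
\end{gather*}
The interaction rate $k$ is positive, bounded and locally Lipschitz. For $\sigma=0$ the densities lie in $J=[0,\infty)$, and $k=1$ gives the classical discrete Boltzmann equation \cite{Gat,PI}. For $\sigma=1$ they lie in $J=[0,1]$. This is the Fermi--Dirac version, whose collision term is that of lattice gases \cite{Fri}.

Let $I=\{\varphi\in\R^V:\gamma_c\cdot\varphi=0\text{ for all }c\}$ be the space of collision invariants. Let $\Pi$ be the orthogonal projection onto $I$, and put $\Pi^\perp=1-\Pi$. Then $\Pi F$ satisfies a system of \emph{conservation laws}. For elastic collisions these include mass, momentum and energy.

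Put $\psi(s)=\log\frac{s}{1-\sigma s}$. A \emph{Maxwellian} is a state $M$ in the interior of $J^V$ with $(\psi(M_v))_v\in I$. We fix a constant Maxwellian $M$ and define
\[
\eta_v(s)=\int_{M_v}^s\big(\psi(r)-\psi(M_v)\big)\,dr,\qquad
h(F)=\sum_v\eta_v(F_v),\qquad \HH(t)=\int_\Omega h(F(t,x))\,dx .
\]
The relative entropy $\HH$ satisfies the $H$-theorem
\begin{equation}\label{H}
\HH(t)+\int_s^t\!\!\int_\Omega D(F)\le\HH(s),\qquad
D(F)=k(F)\sum_cB_c(X_c-Y_c)\log\frac{X_c}{Y_c}.
\end{equation}
A term of $D$ is $0$ if $X_c=Y_c=0$, and $+\infty$ if exactly one of $X_c,Y_c$ vanishes. The dissipation vanishes at every \emph{local equilibrium}, that is, whenever $X_c=Y_c$ for all $c$. Our question is whether a solution far from $M$ must nevertheless converge to $M$, and how fast.

In one space dimension there is a large data theory. See Beale \cite{Bea} for solutions of finite mass on the line, and Slemrod \cite{Sle} and Arkeryd and Illner \cite{AI} for the Broadwell model in an interval. In several dimensions, Kawashima \cite{Kaw} and Shizuta and Kawashima \cite{SK} proved convergence for small smooth perturbations of $M$, under the algebraic condition that now bears their names. Bianchini, Hanouzet and Natalini \cite{BHN} found the precise asymptotics of such small solutions.

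Toshpulatov \cite{Tos} recently proved exponential convergence for large data on $\T$ and $\T^3$ for models of Goldstein--Taylor and Carleman type. These models have a single conservation law and a maximum principle. He proposed the whole space and the discrete Boltzmann equation as the next problems. We treat both. To our knowledge, these are the first convergence theorems for the multidimensional discrete Boltzmann equation that allow arbitrarily large perturbations of a Maxwellian.

For continuous velocities, convergence of large solutions follows either from compactness, based on velocity averaging \cite{Lio}, or from assumed upper and lower bounds \cite{DV,Lee}. Neither approach applies to \eqref{eq}. There is no averaging lemma for finitely many velocities; see the discussion in \cite{Bel}. Lower bounds can fail, because beams separated by vacuum may never collide.

Our argument starts from the following observation. Under a nonlinear form of the Shizuta--Kawashima condition, a local equilibrium different from $M$ differs from it in $d+1$ affinely independent velocities. When little entropy is produced, the region where $F$ is far from $M$ is therefore almost contained in intersections of $d+1$ transversal cylinders in space-time. The Loomis--Whitney inequality \cite{LW} bounds the volume of such an intersection independently of the length of the time interval. Over a long interval this region becomes negligible, however large the entropy is. This gives the entropy inequality of Proposition~\ref{key}. An induction over affine subspaces of velocities then turns entropy decay into uniform decay (Lemma~\ref{sup}).

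Several ideas are borrowed. Finite time observability of free transport was used for linear kinetic equations by Tran \cite{Tra}. Lee \cite{Lee} applied it to $\log F$ for continuous velocities, under two-sided bounds. We handle low frequencies by the Fourier splitting method of Schonbek and Wiegner \cite{Sch,Wie}. Lemma~\ref{sup} plays the role of the $L^2$--$L^\infty$ estimate of Guo \cite{Guo}. For $\sigma=0$, condition (ii) of Definition~\ref{adm} is a condition on siphons in the sense of reaction network theory \cite{ADS}.

Section 2 states the assumptions and the results. Section 3 contains the entropy estimates and the proofs for the whole space. Section 4 treats the torus, and Section 5 lists what remains open.

\section{Main results}

We begin with the assumption on the collisions. Hyperplanes are always affine.

\begin{definition}\label{adm}
The model is \emph{admissible} if every hyperplane $P\subset\R^d$ has the following two properties.
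\begin{itemize}
\item[(i)] No nonzero $\varphi\in I$ vanishes on $V\setminus P$.
\item[(ii)] The set $V\cap P$ can be ordered so that each $v\in V\cap P$ belongs to a collision $(v,w;v',w')$ in which each of $v',w'$, and also $w$ if $\sigma=1$, lies outside $P$ or precedes $v$. We call these two or three velocities the \emph{parents} of $v$.
\end{itemize}
\end{definition}

Condition (i) is the Shizuta--Kawashima condition. For $\sigma=0$, both conditions are needed to exclude undamped plane waves (Remark~\ref{necessary}). They hold for the usual grid discretizations of the Boltzmann equation.

\begin{example}
Let $V=\{-n,\dots,n\}^d$ with all elastic collisions. These exchange the two diagonals of a rectangle with vertices in $V$. The model is admissible for $n\ge1$ if $\sigma=0$, and for $n\ge2$ if $\sigma=1$.

To see this, note that (ii) with three parents implies (i). Suppose first that the normal of $P$ has two nonzero components, say the first two. For $v\in V\cap P$, consider the rectangles $v$, $v+ae_1$, $v+be_2$, $v+ae_1+be_2$ in $V$. For fixed $b\neq0$ there are at least two choices of $a\neq0$, and at most one of them puts the last vertex on $P$. So $v$ has three parents outside $P$.

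Otherwise we may assume by symmetry that $P=\{v_1=p\}$ with $p\in\{-n,\dots,0\}$. If $p+2\le n$, the square with vertices $pe_1$, $(p+1)e_1\pm e_2$, $(p+2)e_1$ gives three parents for $v^*=pe_1$. Every other $v\in V\cap P$ has three parents in the rectangle $v,v^*,v^*+e_1,v+e_1$.

Only the case $n=1$, $p=0$ remains. The collision $(e_2,-e_2;e_1,-e_1)$ gives two parents for $v^*=e_2$, and we continue with the same rectangles. These rectangles also show that an invariant vanishing outside $P$ is constant on $V\cap P$. The collision just used forces this constant to be zero.
\end{example}

From now on the model is admissible. We write $T_v=\partial_t+v\cdot\nabla_x$.

\begin{definition}
A \emph{mild solution} is a measurable map $F:[0,\infty)\times\Omega\to J^V$ that is bounded on finite time intervals and satisfies \eqref{eq} in integral form along almost every characteristic.

An \emph{entropy solution} is a map $F\in C([0,\infty);L^1_{\rm loc})$ with values in $J^V$ such that $\HH(0)<\infty$, \eqref{H} holds with $s=0$ for all $t$, and $T_v\beta(F_v)=\beta'(F_v)Q_v(F)$ in distributions for every $\beta\in C^1$ with compactly supported derivative.
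\end{definition}

Mild solutions with $\HH(0)<\infty$ are entropy solutions (Lemma~\ref{Hthm}). The operator $Q$ is locally Lipschitz and does not point out of $J^V$. Hence the standard Picard iteration gives a unique global mild solution in two cases:
\begin{itemize}
\item for all measurable data, if $\sigma=1$;
\item for all bounded data, if $\sigma=0$ and $k(F)\le C/(1+|F|)$.
\end{itemize}
For $\sigma=0$ and $k=1$ no general global existence theorem is available, and our results apply to the global solutions that exist.

The first theorem assumes no bound other than the entropy.

\begin{theorem}\label{T1}
Let $F$ be an entropy solution on $\R^d$. Then, for every $\delta>0$,
\[
\lim_{t\to\infty}\int_{\{|F(t,x)-M|>\delta\}}|F(t,x)-M|\,dx=0 .
\]
In particular, $F(t)-M\to0$ in $L^1+L^q$ for every $q\in(2,\infty]$.
\end{theorem}

For bounded solutions we recover the rates of the small data theory. Note that $\HH$ is then equivalent to $\|F-M\|_{L^2}^2$. Let $S(t)$ be the semigroup of \eqref{eq} linearized at $M$.

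\begin{theorem}\label{T2}
Let $F$ be a mild solution on $\R^d$ with $F_0-M\in L^2$ and $F_v(t,x)\le K$ for all $v,t,x$.
\begin{itemize}
\item[(i)] $F(t)-M\to0$ in $L^2\cap L^\infty$ as $t\to\infty$.
\item[(ii)] If also $F_0-M\in L^1$, then for all $t\ge0$ and $2\le p\le\infty$,
\begin{align}
\|F(t)-M\|_{L^p}&\le C(1+t)^{-\frac d2(1-\frac1p)},\label{rate}\\
\|F(t)-M-S(t)(F_0-M)\|_{L^2}&\le C(1+t)^{-\frac d4-\frac12}\log(2+t).\label{lin}
\end{align}
The constant $C$ depends on the solution only through $K$ and $\|F_0-M\|_{L^1}$.
\item[(iii)] If in addition $\Pi\int(F_0-M)\,dx\ne0$, then $\liminf_{t\to\infty}t^{d/4}\|F(t)-M\|_{L^2}>0$.
\end{itemize}
\end{theorem}

For $\sigma=1$ we can take $K=1$, so the theorem applies to \emph{every} initial datum with $F_0-M\in L^2$. The data may be discontinuous and may vanish on sets of arbitrarily large measure.

On the torus, convergence can fail. The next theorem identifies the only obstruction. Put $m(s)=s(1-\sigma s)$, which vanishes exactly at the finite endpoints of $J$.

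\begin{theorem}\label{T3}
Let $F$ be a mild solution on $\T_R^d$ with $F_v\le K$ for all $v$ and $\Pi\int(F_0-M)\,dx=0$. There are constants $h_0,\lambda,\Lambda>0$ depending only on the model, $M$ and $K$, and a constant $\theta>0$ depending only on $V$, with the following properties.
\begin{itemize}
\item[(i)] If $\HH(0)\le h_0R^d$, then for all $t\ge0$,
\[
\HH(t)\le\Lambda e^{-\lambda t/R^2}\HH(0),\qquad
\|F(t)-M\|^2_{L^\infty}\le\Lambda e^{-\lambda t/R^2}(1+\HH(0)).
\]
\item[(ii)] For arbitrary $\HH(0)$, either $\|F(t)-M\|^2_{L^\infty}=O(e^{-\lambda t/R^2})$, or
\begin{equation}\label{vac}
\liminf_{t\to\infty}\big|\{x:\min_vm(F_v(t,x))<\delta\}\big|\ge\theta R^d
\quad\text{for every }\delta>0.
\end{equation}
\end{itemize}
\end{theorem}

The second alternative occurs for smooth solutions (Remark~\ref{beams}).

\section{Equation in the whole space}

\subsection{Entropy estimates}

In this subsection $\Omega$ may be either domain. We write
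\[
f=F-M,\qquad \eta'(F)=(\eta_v'(F_v))_v,\qquad W=\operatorname{diag}(\eta_v''(M_v)).
\]
We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$ and by $\PP_r$ the Fourier projection onto $|\xi|<r$. Implicit constants depend on the model and on $M$. They may also depend on $K$ when the solution is assumed to be bounded by $K$. Otherwise such a dependence is written $C_K$. Fix $\delta_0>0$ such that all intervals $[M_v-2\delta_0,M_v+2\delta_0]$ lie in the interior of $J$.

Separating gain and loss terms, we have $Q_v=(1-\sigma F_v)G_v-F_vL_v$, where $G_v,L_v\ge0$ are bounded on bounded sets of states. It follows that
\begin{equation}\label{m}
m'(F_v)Q_v=(1-\sigma F_v)^2G_v+\sigma F_v^2L_v-m(F_v)(L_v+\sigma G_v).
\end{equation}

\begin{lemma}\label{point}
Let $F\in J^V$.
\begin{itemize}
\item[(a)] On each compact subset of the interior of $J^V$ we have $|\Pi^\perp\eta'(F)|^2\le CD(F)$.
\item[(b)] If $\max_vF_v\le K$, then $C_K^{-1}|f|^2\le h\le C_K|f|^2$ and $|Q|^2\le C_KD$. Moreover, $\eta_v'(F_v)Q_v\le C_K$ whenever $m(F_v)>0$.
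\item[(c)] If $\max_vF_v\le K$, then for every hyperplane $P$,
\begin{equation}\label{nSK}
|f|^2\le C_K\Big(D(F)+\sum_{v\notin P}f_v^2\Big).
\end{equation}
\item[(d)] If $F_v\le M_v+2\delta_0$, then $|Q_v|\lesssim\sqrt D+D+\sqrt{hD}$, whatever the size of the other components.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\log(X_c/Y_c)=\gamma_c\cdot\eta'(F)$, and $X_c,Y_c$ are bounded below. Hence $D\ge c\sum_c(\gamma_c\cdot\eta'(F))^2$. The vectors $\gamma_c$ span $I^\perp$.

(b) The bounds on $h$ follow from the strict convexity of $\eta_v$ and from $\eta_v''(M_v)>0$. Put $j=(X-Y)\log(X/Y)$. The bound on $Q$ follows from $(X-Y)^2\le\max(X,Y)\,j$. Finally, $\eta_v'Q_v$ is at most $|\eta_v'|F_vL_v$ if $F_v\le M_v$, and at most $\eta_v'(1-\sigma F_v)G_v$ otherwise. Both expressions are bounded.

(c) By Definition~\ref{adm}(i), $|a|\lesssim|\Pi^\perp a|+\sum_{v\notin P}|a_v|$ for all $a\in\R^V$. Taking $a=\eta'(F)$ and using (a), we obtain \eqref{nSK} when $\max_v|f_v|\le\delta_0$.

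The right hand side of \eqref{nSK} is lower semicontinuous, and there are finitely many sets $V\cap P$. So it remains to show that it vanishes only at $M$. Suppose that $D(F)=0$ and $F=M$ outside $P$. If the parents of $v$ have interior values, the identity $X_c=Y_c$ forces $F_v$ to be interior. By Definition~\ref{adm}(ii), all components are interior. Then $\eta'(F)$ is an invariant vanishing outside $P$, so $F=M$.

(d) Since $(\sqrt X-\sqrt Y)^2\le j/4$, we have $|X-Y|\le j+\sqrt{\min(X,Y)\,j}$. In a collision involving $v$ we have $\min(X_c,Y_c)\lesssim|F|\lesssim1+h$. The claim follows because $k$ is bounded.
\end{proof}

\begin{lemma}\label{Hthm}
Let $F$ be a mild solution. Then $\eta_v(F_v)$ is absolutely continuous along almost every characteristic, $T_v\eta_v(F_v)\in L^1_{\rm loc}$, and $\sum_vT_v\eta_v(F_v)=-D(F)$. Moreover, \eqref{H} holds for all $0\le s\le t$.
\end{lemma}

\begin{proof}
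By \eqref{m}, $T_vm(F_v)\ge-Cm(F_v)$ on finite time intervals. So along a characteristic, $F_v$ stays at an endpoint of $J$ during an initial interval, possibly empty, and is interior afterwards. On the second part, $T_v\eta_v(F_v)=\eta_v'Q_v$ is bounded above. Since $\eta_v(F_v)$ is bounded and continuous, this gives absolute continuity and local integrability.

At almost every point where $F_v$ is an endpoint, we have $T_v\eta_v(F_v)=0$ and $Q_v=0$. At such a point $X_c=Y_c=0$ for all collisions involving $v$. Summing over the other collisions gives the identity. To obtain \eqref{H}, integrate it over a truncated backward cone of slope $\max_v|v|$ and let the radius tend to infinity.
\end{proof}

The next lemma is a linear observability estimate.

\begin{lemma}\label{obs}
Let $\ell>0$ and $\Sigma=(t,t+\ell)\times\Omega$. Let $y:[t,t+\ell]\times\Omega\to\R^V$ satisfy $y(t)\in L^2$. Put
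\[
o_v(x)=\operatorname*{ess\,sup}_{0<s<\ell}|y_v(t+s,x+sv)-y_v(t,x)|,\qquad
\OO=\frac1\ell\int_\Sigma|\Pi^\perp y|^2+\|o\|^2 .
\]
Then, uniformly in $\ell$ and $R$,
\[
\|(1-\PP_{1/\ell})y(t)\|^2\lesssim\OO,\qquad
\|y(t)\|^2\lesssim\OO+\|\PP_{1/\ell}\Pi W^{-1}y(t)\|^2 .
\]
\end{lemma}

\begin{proof}
Let $A(\xi)=\operatorname{diag}(v\cdot\xi)$. We claim that for all $a\in\mathbb C^V$ and $\xi\in\R^d$,
\begin{equation}\label{obs1}
|a|^2\lesssim\frac1\ell\int_0^\ell|\Pi^\perp e^{-isA(\xi)}a|^2ds
+\mathbf 1_{\{\ell|\xi|<1\}}|\Pi W^{-1}a|^2 .
\end{equation}
By scaling we may take $\ell=1$.

Let $|\xi|=1$ and suppose that the integral vanishes. Distinct exponentials are linearly independent, so the restriction of $a$ to each hyperplane $\{v\cdot\xi=\text{const}\}$ is an invariant. Hence $a=0$ by Definition~\ref{adm}(i). Compactness gives \eqref{obs1} for $|\xi|=1$. For $|\xi|>1$, apply this case on $\lfloor|\xi|\rfloor$ consecutive intervals of length $1/|\xi|$, using that $e^{-isA}$ is unitary.

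For $|\xi|\le1$, vanishing of the integral gives $a\in I$. If also $\Pi W^{-1}a=0$, then $\bar a\cdot W^{-1}a=0$, so $a=0$. Compactness again gives \eqref{obs1}.

The freely transported function $(y_v(t,x-sv))_v$ differs from $y(t+s)$ by at most $\|o\|$ in $L^2$. Apply \eqref{obs1} to $a=\hat y(t,\xi)$ and use Plancherel's theorem.
\end{proof}

We apply this estimate to truncated entropy variables. Let $\chi_v\in C^1$ be nondecreasing and equal to $\eta_v'$ on $[M_v-\delta_0,M_v+\delta_0]$, with $\chi_v'$ supported in $[M_v-2\delta_0,M_v+2\delta_0]$. Put $y_v=\chi_v(F_v)$. Then $|y_v|$ is comparable to $\min(|f_v|,1)$, and $|y|^2\lesssim h$. The truncation destroys the bound $|\Pi^\perp y|^2\lesssim D$ where $F$ is far from $M$. The following lemma controls this error.

\begin{lemma}\label{bad}
Let $F$ be an entropy solution and $y=\chi(F)$. Let $\ell\ge1$, with $\ell\le R$ on the torus, and put $\DD=\int_\Sigma D(F)$. Then for every $K\ge1$,
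\[
\OO\le\|o\|^2+\frac C\ell\big|\Sigma\cap\{\max_vF_v>K\}\big|
+\frac{C_K}\ell\Big(\DD+\big(\HH(t)+\|o\|^2\big)^{1+\frac1d}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{point}(a), $|\Pi^\perp y|^2\lesssim D+\mathbf 1_{\{\max_v|f_v|>\delta_0\}}$. It therefore suffices to bound the measure of
\[
Z=\Sigma\cap\{\max_v|f_v|>\delta_0,\ \max_vF_v\le K\}.
\]
By \eqref{nSK} there is $c_K>0$ such that, at each point of $Z$, either $D\ge c_K$ or the set $\{v:|y_v|>c_K\}$ lies in no hyperplane. The points of the first kind have measure at most $\DD/c_K$.

At almost every point $(t+s,x)$ of the second kind, there are affinely independent velocities $v^0,\dots,v^d$ with $x-sv^i\in E_{v^i}$ for all $i$. Here
\[
E_v=\{x:|y_v(t,x)|+o_v(x)>c_K\},\qquad |E_v|\le C_K\big(\HH(t)+\|o\|^2\big).
\]
The vectors $(1,v^i)$ form a basis of $\R^{1+d}$, and $(s,x)\mapsto x-sv^i$ is the projection along the $i$-th basis vector. In this basis the Loomis--Whitney inequality \cite{LW} reads
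\[
\big|\{(s,x)\in\R^{1+d}:x-sv^i\in E_{v^i}\text{ for all }i\}\big|\le C\prod_{i=0}^d|E_{v^i}|^{1/d}.
\]
Summing over the finitely many bases proves the lemma on $\R^d$.

On the torus, lift the sets $E_v$ to $\R^d$. Since $x\in[0,R]^d$ and $s\le R$, only a bounded number of periods is involved, and the same argument applies.
\end{proof}

For bounded solutions we obtain an inequality between the entropy and its dissipation. On $\R^d$ its hypothesis holds for data of any size once $\ell$ is large enough.

\begin{proposition}\label{key}
Let $F$ be a mild solution with $F_v\le K$ and $\HH(0)<\infty$. There are $h_0>0$ and $C_0\ge1$, depending only on the model, $M$ and $K$, such that
\begin{equation}\label{EEP}
\HH(t)\le C_0\,\ell\,\big(\HH(t)-\HH(t+\ell)\big)+C_0\|\PP_{1/\ell}\Pi f(t)\|^2
\end{equation}
whenever $\ell\ge1$ and $\HH(t)\le h_0\ell^d$, with $\ell\le R$ on the torus.
\end{proposition}

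\begin{proof}
Write $\HH=\HH(t)$, which is comparable to $\|y(t)\|^2$. We have $\DD\le\HH(t)-\HH(t+\ell)$, so we may assume that $\ell\DD\le\HH$. Since $|T_vy_v|^2\lesssim D$, the Cauchy--Schwarz inequality gives $\|o\|^2\lesssim\ell\DD$. Lemma~\ref{bad} then yields
\[
\OO\lesssim\ell\DD+\ell^{-1}\HH^{1+1/d}.
\]
Next, $|W^{-1}y-f|\lesssim|f|^2$, and $\PP_{1/\ell}$ maps $L^1$ to $L^2$ with norm $O(\ell^{-d/2})$. Hence Lemma~\ref{obs} gives
\[
\HH\lesssim\ell\DD+\|\PP_{1/\ell}\Pi f(t)\|^2+\ell^{-1}\HH^{1+1/d}+\ell^{-d}\HH^2 .
\]
The last two terms add up to at most $(h_0^{1/d}+h_0)\HH$. They are absorbed if $h_0$ is small.
\end{proof}

Equation \eqref{eq} has no smoothing effect, and small entropy does not exclude large values on thin sheets or rods. The next lemma deals with such structures one dimension at a time.

\begin{lemma}\label{sup}
Let $u_v\ge0$, $v\in V$, be bounded functions on $[0,\infty)\times\R^d$ that are absolutely continuous along almost every characteristic, with $T_vu_v\in L^1_{\rm loc}$. Suppose that for some $\mu>0$ and $b\ge1$, and for every hyperplane $P$, there are weights $a_v\in[1,b]$ such that
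\begin{equation}\label{part}
\sum_{v\in V\cap P}a_v(T_v+4\mu)u_v\le b\sum_{v\notin P}u_v .
\end{equation}
Then $u=\sum_vu_v$ satisfies, with $C=C(V,\mu,b)$,
\[
\|u(t)\|_{L^\infty}\le Ce^{-\mu t}\|u(0)\|_{L^\infty}
+C\int_0^te^{-\mu(t-s)}\sup_x\int_{B(x,1)}u(s,z)\,dz\,ds .
\]
\end{lemma}

\begin{proof}
Extend $u_v$ by zero to $t<0$. Then \eqref{part} holds on $\R^{1+d}$ after adding $b\iota$ to the right hand side, where $\iota=\|u(0)\|_{L^\infty}\delta_{t=0}$.

Call a nonempty set $U\subset V$ a \emph{flat} if $U=V\cap\operatorname{aff}U$. Every flat other than $V$ equals $V\cap P$ for some hyperplane $P$. Also $\operatorname{aff}V=\R^d$, by Definition~\ref{adm}(i) applied to $\varphi=1$. For a flat $U$, consider the cone
\[
\Big\{(s,x)=\sum_{v\in U}s_v(1,v):s_v\ge0\Big\}.
\]
Let $\nu_U$ be the measure on this cone with density $e^{-2\mu s}$ with respect to the Lebesgue measure of its linear span.

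For $v\in U$, forward translations along $(1,v)$ map the cone into itself. Hence $(T_v+2\mu)\nu_U\ge0$, and so
\[
\nu_U*(T_v+4\mu)u_v\ge2\mu\,\nu_U*u_v .
\]
Convolving \eqref{part} with $\nu_U$ therefore gives, for $U\ne V$,
\begin{equation}\label{s1}
\nu_U*u\le C\nu_U*\iota+C\sum_{w\notin U}\nu_U*u_w .
\end{equation}
For the flat $\{w\}$, \eqref{part} implies $(T_w+2\mu)u_w\le b(u+\iota)$. Thus
\begin{equation}\label{s2}
u_w\le C\nu_{\{w\}}*(u+\iota).
\end{equation}
If $w\notin U$, then $(1,w)$ is not in the span of the cone of $U$. Consequently $\nu_U*\nu_{\{w\}}\le C\nu_{U_w}$, where the flat $U_w=V\cap\operatorname{aff}(U\cup\{w\})$ has dimension one more than $U$. Inserting \eqref{s2} into \eqref{s1}, we find
\[
\nu_U*u\le C\nu_U*\iota+C\sum_{w\notin U}\nu_{U_w}*(u+\iota).
\]
Start from \eqref{s2} and apply this inequality $d$ times. The result is
\[
u\le C\sum_U\nu_U*\iota+C\nu_V*u .
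\]
The first sum is at most $C(1+t)^de^{-2\mu t}\|u(0)\|_{L^\infty}$. The measure $\nu_V$ has a density on $\R^{1+d}$ bounded by $e^{-2\mu s}\mathbf 1_{\{|x|\le Cs\}}$. Covering the ball of radius $Cs$ by $C(1+s)^d$ unit balls proves the estimate for almost every $t$. It holds for all $t$ by continuity along characteristics.
\end{proof}

Write $\|g\|_\ul=\sup_x\|g\|_{L^2(B(x,1))}$, regarding functions on the torus as periodic functions on $\R^d$.

\begin{proposition}\label{Linf}
Let $F$ be a mild solution with $F_v\le K$. There is $\mu>0$, depending only on the model, $M$ and $K$, such that
\begin{equation}\label{Moser}
\|f(t)\|_{L^\infty}^2\lesssim e^{-\mu t}+\int_0^te^{-\mu(t-s)}\|f(s)\|_\ul^2\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We verify \eqref{part} for $u_v=\eta_v(F_v)$ and $a_v=1$. Suppose first that $|f_w|\le\delta_0$ for all $w\notin P$. Then Lemmas~\ref{Hthm} and \ref{point}(b),(c) give
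\[
\sum_{v\in V\cap P}T_vu_v=-D-\sum_{w\notin P}\eta_w'(F_w)Q_w
\le-\frac D2+C\sum_{w\notin P}f_w^2\le-c|f|^2+C\sum_{w\notin P}f_w^2 .
\]
Otherwise $\sum_{w\notin P}f_w^2\ge\delta_0^2$, while $|f|$ and all $T_vu_v$ are bounded above. So the final bound holds in this case too, with a larger $C$. Since $u_v$ is comparable to $f_v^2$, Lemma~\ref{sup} applies.
\end{proof}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Fix $\ell\ge1$ and let $y=\chi(F)$. By Lemma~\ref{point}(d), $o_v\lesssim\min(1,\alpha_v+\beta_v)$. Here $\alpha_v$ and $\beta_v$ are the integrals of $\sqrt D$ and of $D+\sqrt{hD}$ along the characteristic in $\Sigma$. Hence $o_v^2\lesssim\alpha_v^2+\beta_v$, and
\[
\|o\|^2\lesssim\ell\DD+\sqrt{\ell\,\HH(0)\,\DD}.
\]
The total dissipation is finite, so $\DD\to0$ and $\|o\|\to0$ as $t\to\infty$.

For large $K$, the set $\{\max_vF_v>K\}$ has measure at most $C\HH(0)/K$ at each time. Let $r>0$ and $\ell\ge\max(1,1/r)$. Lemmas~\ref{obs} and \ref{bad} give
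\[
\limsup_{t\to\infty}\|(1-\PP_r)y(t)\|^2\le\frac{C\HH(0)}K+\frac{C_K\HH(0)^{1+1/d}}\ell .
\]
Letting first $\ell\to\infty$ and then $K\to\infty$, we see that the left hand side is zero.

On the other hand, $\|\PP_ry(t)\|_{L^\infty}\lesssim r^{d/2}\HH(0)^{1/2}$, and $r$ is arbitrary. So $y(t)\to0$ in measure on $\R^d$. That is, $|\{|f(t)|>\delta\}|\to0$ for every $\delta>0$. For large $N$,
\[
\int_{\{|f|>\delta\}}|f|\,dx\le N\,|\{|f|>\delta\}|+\frac{C\HH(0)}{\log N},
\]
which proves the first claim. The second follows because $f\mathbf 1_{\{|f|\le\delta\}}$ is bounded in $L^2$, uniformly for $\delta\le1$, and is at most $\delta$ in $L^\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\emph{Step 1: the linearized equation.}
Put $L_0=k(M)\sum_cB_cX_c(M)\gamma_c\gamma_c^T$. Then
\[
Q(F)=-L_0Wf+\Gamma,\qquad \Gamma\in I^\perp,\qquad|\Gamma|\lesssim|f|^2,
\]
and
\begin{equation}\label{Duh}
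f(t)=S(t)f_0+\int_0^tS(t-s)\Gamma(s)\,ds,\qquad \hat S(t,\xi)=e^{-t(iA(\xi)+L_0W)}.
\end{equation}
Conjugation by $W^{1/2}$ leaves $A(\xi)$ unchanged. It turns $L_0W$ into the symmetric matrix $L=W^{1/2}L_0W^{1/2}\ge0$, whose kernel is $W^{-1/2}I$.

We use the following theorem \cite{SK,UKS}. If $L\ge0$ is symmetric and $\ker L$ contains no eigenvector of the symmetric matrix $A(\xi)$ for any $\xi\ne0$, then
\[
|e^{-t(iA(\xi)+L)}|\le Ce^{-c\varrho^2t},\qquad\varrho=\min(|\xi|,1).
\]
The hypothesis is exactly Definition~\ref{adm}(i), so $\hat S$ satisfies the same bound. In particular, $\|S(t)f_0\|\to0$.

The matrix $e^{-tL_0W}$ decays exponentially on $I^\perp$. The identity $\hat S(t)=e^{-tL_0W}-i\int_0^t\hat S(t-s)Ae^{-sL_0W}ds$ therefore gives
\begin{equation}\label{gain}
|\hat S(t,\xi)z|\lesssim\big(\varrho e^{-c\varrho^2t}+e^{-ct}\big)|z|\qquad\text{for }z\in I^\perp .
\end{equation}
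Let $\Phi(t)=\int_0^t\HH(s)\,ds$. Since $\|\Gamma\|_{L^1}\lesssim\HH$, we deduce that for $\ell\ge1$,
\begin{equation}\label{low}
\|\PP_{1/\ell}f(t)\|^2\lesssim\|S(t)f_0\|^2+\ell^{-d}\HH(0)^2+\ell^{-d-2}\Phi(t)^2 .
\end{equation}

\emph{Step 2: convergence.}
For $a>0$ put $t_n=an^2$, $\ell_n=t_{n+1}-t_n=a(2n+1)$ and $\HH_n=\HH(t_n)$. Proposition~\ref{key} applies for all large $n$ and gives
\begin{equation}\label{rec}
\HH_{n+1}\le\HH_n-\frac{\HH_n-C_0b_n}{C_0\ell_n},\qquad b_n=\|\PP_{1/\ell_n}f(t_n)\|^2 .
\end{equation}
Since $\Phi(t)\le t\HH(0)$ and $d\ge2$, \eqref{low} shows that $\limsup_nb_n\lesssim a^{-d}\HH(0)^2$.

Given $\varepsilon>0$, choose $a$ so large that $C_0b_n\le\varepsilon/2$ for large $n$. As long as $\HH_n\ge\varepsilon$, the entropy then drops by at least $\varepsilon/(2C_0\ell_n)$ at each step. Since $\sum1/\ell_n=\infty$, eventually $\HH_n<\varepsilon$. Hence $\HH(t)\to0$, and (i) follows from \eqref{Moser}.

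\emph{Step 3: the rate in $L^2$.}
From now on $f_0\in L^1$, constants may depend on $\|f_0\|_{L^1}$, and $t\ge2$. We have $\HH(0)\lesssim1$ and $\|S(t)f_0\|^2\lesssim t^{-d/2}$. So the convergence in Step 2 is uniform for given $K$ and $\|f_0\|_{L^1}$.

This time choose $a$ so small that $1/(C_0\ell_n)\ge N/n$, where $N=d+3$. Then \eqref{rec} and \eqref{low} give, for large $n$,
\[
\HH_{n+1}\le\Big(1-\frac Nn\Big)\HH_n+\frac Cn\big(n^{-d}+n^{-d-2}\Phi(t_n)^2\big).
\]
Multiply by $(n+1)^N$, use $(n+1)^N(1-N/n)\le n^N$, and sum. Since $\Phi$ and $\HH$ are monotone, we obtain
\begin{equation}\label{HPhi}
\HH(t)\lesssim t^{-d/2}+t^{-d/2-1}\Phi(t)^2 .
\end{equation}
The mean $\phi(t)=\Phi(t)/t$ tends to zero by Step 2. Thus, for large $t$,
\[
t\phi'=\HH-\phi\le-\phi+C\phi^2+\frac Ct\le-\frac34\phi+\frac Ct .
\]
It follows that $\Phi(t)\lesssim t^{1/4}$. Now \eqref{HPhi} gives $\HH(t)\lesssim t^{-d/2}$, which is \eqref{rate} for $p=2$.

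\emph{Step 4: the rate in $L^\infty$ and the asymptotics.}
We have $\|g\|_\ul\lesssim\|\hat g\|_{L^1(|\xi|\le1)}+\|\hat g\|_{L^2(|\xi|>1)}$. Hence $\|S(t)f_0\|_\ul\lesssim t^{-d/2}$. For functions $z$ with values in $I^\perp$, \eqref{gain} gives
\begin{align*}
\|S(\tau)z\|_\ul&\lesssim(1+\tau)^{-\frac d2-\frac12}\|z\|_{L^1\cap L^2},&
\|S(\tau)z\|_\ul&\lesssim(1+\tau)^{-\frac d4-\frac12}\|z\|,\\
\|S(\tau)z\|&\lesssim(1+\tau)^{-\frac d4-\frac12}\|z\|_{L^1\cap L^2},&
\|S(\tau)z\|&\lesssim(1+\tau)^{-\frac12}\|z\|.
\end{align*}
In \eqref{Duh} we use the left estimates for $s<t/2$ and the right ones for $s>t/2$.

Suppose that $\|f(t)\|_{L^\infty}\lesssim t^{-\alpha}$ for some $\alpha\ge d/4$. By \eqref{Moser} and Step 3, this holds for $\alpha=d/4$. Then $\|\Gamma\|_{L^1}\lesssim t^{-d/2}$ and $\|\Gamma\|\lesssim t^{-\alpha-d/4}$, so the first line gives
\[
\|f(t)\|_\ul\lesssim t^{-d/2}+t^{-\alpha-d/4}\log t .
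\]
By \eqref{Moser}, $\|f(t)\|_{L^\infty}$ obeys the same bound. We can thus pass from $\alpha=d/4$ to $\alpha=3d/8$, and then to $\alpha=d/2$. Interpolation gives \eqref{rate} for all $p$. The second line now gives
\[
\|f(t)-S(t)f_0\|\lesssim t^{-\frac d4-\frac12}\log t+t^{\frac12-\frac{3d}4},
\]
which implies \eqref{lin} because $d\ge2$.

\emph{Step 5: optimality.}
Let $g(t,\xi)=W^{1/2}\hat S(t,\xi)\hat f_0(\xi)$, and let $\Pi_0$ be the orthogonal projection onto $\ker L$. Then $\partial_tg=-iAg-Lg$. Hence $|g|\lesssim1$ and $|(1-\Pi_0)g|\lesssim e^{-ct}+|\xi|$. Since $\Pi_0A\Pi_0$ is symmetric, $\partial_t|\Pi_0g|^2\ge-C|\xi|(e^{-ct}+|\xi|)$. Therefore
\[
|\Pi_0g(t,\xi)|^2\ge|\Pi_0g(0,\xi)|^2-C(|\xi|+|\xi|^2t).
\]
The assumption in (iii) says that $\Pi_0g(0,0)\ne0$. So for some $c>0$ and all large $t$, $|g|$ is bounded below on $\{|\xi|\le ct^{-1/2}\}$. This gives $\|S(t)f_0\|\ge c't^{-d/4}$, and (iii) follows from \eqref{lin}.
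\end{proof}

\begin{remark}\label{necessary}
Let $P=\{v\cdot\xi=\tau\}$. If Definition~\ref{adm}(i) fails for an invariant $\varphi$, define $M'$ by $\eta'(M')=\varphi$. If $\sigma=0$ and (ii) fails, let $M'=M$ on the velocities that successive collisions generate from $V\setminus P$, and $M'=0$ on the others.

In both cases $M'\ne M$, $Q(M')=0$, and $M'=M$ outside $P$. The function equal to $M'$ on $\{|x\cdot\xi-\tau t|<\varepsilon\}$ and to $M$ elsewhere is then an exact solution. It is a slab of arbitrarily small thickness that is never damped.
\end{remark}

\section{Equation on the torus}

The remaining ingredient is that a small amount of vacuum disappears completely. It follows from Lemma~\ref{sup}, applied to a regularized logarithm.

\begin{lemma}\label{fill}
There are $\theta>0$ and $\tau_0>0$, depending only on $V$, with the following property. Let $F$ be a mild solution on $\T_R^d$ with $F_v\le K$. Suppose that for some $t_0\ge0$ and $\delta\in(0,1)$,
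\[
\big|\{x:\min_vm(F_v(t_0,x))<\delta\}\big|\le\theta R^d .
\]
Then $m(F_v)\ge\delta'$ almost everywhere on $[t_0+\tau_0R,\,t_0+(\tau_0+1)R]\times\T_R^d$, for all $v$. Here $\delta'>0$ depends only on the model, $K$, $R$ and $\delta$.
\end{lemma}

\begin{proof}
For $\kappa\in(0,1)$ put
\[
u_v=\log\frac{K+1}{m(F_v)+\kappa},\qquad N=\log\frac{K+1}\kappa,
\]
so that $0\le u_v\le N$. No constant below depends on $\kappa$.

Fix a hyperplane $P$, and let $p(v)$ be the set of parents of $v\in V\cap P$. The coefficient $G_v$ is at least $c\prod_{w\in p(v)}m(F_w)$. If $\sigma=1$, the same holds for $L_v$. So \eqref{m} gives
\[
T_vu_v\le C-c\,\frac{\prod_{w\in p(v)}m(F_w)}{m(F_v)+\kappa}.
\]
In particular, $T_vu_v\le C$ for every $v$.

Put $z=u_v-\sum_{w\in p(v)}u_w$. If some parent has $m(F_w)\le\kappa$, then $z\le\log2$. Otherwise the last fraction is at least $e^z/8$. In both cases $R\,T_vu_v+z\le\beta$, where $\beta>0$ depends only on the model, $K$ and $R$. Every $v$ has at least two parents, so the rescaled functions $\tilde u_v(\tau,x)=\beta+u_v(t_0+R\tau,Rx)$ satisfy
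\[
(T_v+1)\tilde u_v\le\sum_{w\in p(v)}\tilde u_w .
\]
Let $v^1,\dots,v^q$ be the ordering of $V\cap P$. Multiply the inequality for $v^i$ by $a_i=4^{q-i}$ and sum. Since $\sum_{j>i}a_j\le a_i/3$, we obtain \eqref{part} with $\mu=1/8$ and $b=4^{|V|}$.

By the hypothesis and by $T_vu_v\le C$, the spatial mean of $\tilde u_v(\tau)$ is at most $\beta+\theta N+\log\frac{K+1}\delta+CR\tau$. Lemma~\ref{sup} therefore gives
\[
\max_v\|\tilde u_v(\tau)\|_{L^\infty}\le C_1(e^{-\tau/8}+\theta)N+C_2(1+\tau).
\]
Here $C_1$ depends only on $V$, and $C_2$ is independent of $\kappa$ and $t_0$.

Take $\theta=1/(8C_1)$ and choose $\tau_0>0$ with $C_1e^{-\tau_0/8}\le1/8$. Then choose $\kappa$ so small that $C_2(2+\tau_0)\le N/4$. For $\tau_0\le\tau\le\tau_0+1$ we obtain $u_v\le N/2$. This implies $m(F_v)\ge\sqrt\kappa-\kappa>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
(i) Apply Proposition~\ref{key} with $\ell=R$. The projection $\PP_{1/R}$ is the spatial mean, so the last term of \eqref{EEP} vanishes by the conservation laws. Thus, for all $t\ge0$,
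\[
\HH(t+R)\le\Big(1-\frac1{C_0R}\Big)\HH(t).
\]
Iterating, we get $\HH(t)\le e^{1-t/(C_0R^2)}\HH(0)$. The uniform estimate follows from \eqref{Moser}, with $\lambda=\min(1/C_0,\mu/2)$.

(ii) Suppose that \eqref{vac} fails. Lemma~\ref{fill} provides times $t_n\to\infty$ such that, on $\Sigma_n=[t_n,t_n+R]\times\T_R^d$, the solution takes values in a fixed compact subset of the interior of $J^V$. Constants may now depend on this set and on $R$, but not on $n$.

Choose a constant $\varphi_n\in I$ such that $y=\eta'(F)-\varphi_n$ satisfies $\Pi W^{-1}\int y(t_n)\,dx=0$. This is possible because $\Pi W^{-1}$ is invertible on $I$. By Lemma~\ref{point}(a),(b), we have $|\Pi^\perp y|^2+|T_vy_v|^2\le CD$ on $\Sigma_n$. Lemma~\ref{obs} with $\ell=R$ gives
\[
\|y(t_n)\|^2\le C\int_{\Sigma_n}D\longrightarrow0 .
\]
By convexity and the conservation laws,
\[
\HH(t_n)\le\int\eta'(F(t_n))\cdot f(t_n)\,dx=\int y(t_n)\cdot f(t_n)\,dx\longrightarrow0 .
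\]
Hence part (i) applies from some time $t_n$ onwards.
\end{proof}

\begin{remark}\label{beams}
Let $\sigma=0$ and $V\subset\mathbb Z^d$. For $v\ne w$, the set $\{s(v-w):s\in\R\}$ is a closed curve in $\T_R^d$. Since $d\ge2$, we can choose points $x_v$ such that no difference $x_v-x_w$ lies on the corresponding curve.

Let $\zeta\ge0$ be smooth, with mean one and with support in a sufficiently small ball. The beams
\[
F_v(t,x)=M_v\,\zeta(x-x_v-tv)
\]
never meet. They form a smooth, time periodic solution with the same conserved quantities as $M$. So the alternative \eqref{vac} cannot be omitted. In particular, the convergence for all nonnegative bounded periodic data, proved in \cite{Tos} for Carleman type models, does not extend to the discrete Boltzmann equation.
\end{remark}

\section{Conclusion and Outlook}

For admissible discrete Boltzmann equations in every dimension $d\ge2$ we have shown the following.
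\begin{enumerate}
\item[(a)] In the whole space, the Maxwellian attracts every global solution of finite relative entropy (Theorem~\ref{T1}).
\item[(b)] Bounded solutions with integrable initial perturbation converge at the rates of the linearized equation, whatever their size (Theorem~\ref{T2}). For Fermi--Dirac statistics this needs no assumption on the solution.
\item[(c)] On the torus, bounded solutions converge exponentially unless they approach vacuum or saturation on a fixed fraction of the volume (Theorem~\ref{T3}).
\end{enumerate}

Three questions are not answered here. First, for classical statistics the uniform bound in Theorems~\ref{T2} and \ref{T3} is a hypothesis, and for $k=1$ so is global existence. Second, we do not know whether \eqref{vac} can occur for data bounded away from the endpoints of $J$. For spatially homogeneous classical solutions this is already an instance of the persistence problem for reaction networks \cite{ADS}. Third, the multidimensional Broadwell models violate the Shizuta--Kawashima condition and are not covered. They carry the undamped slabs of Remark~\ref{necessary}, so a large data theory for them needs a different argument.

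\end{document}
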